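\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cR}{\mathcal R}
\newcommand{\HSC}{\mathrm{HSC}}
\newcommand{\FS}{\mathrm{FS}}
\renewcommand{\bar}{\overline}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\title[A short proof of the first eigenvalue estimate]{A short proof of the first eigenvalue estimate for positive holomorphic sectional curvature}
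\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(M,\omega_g)$ be a complete K\"ahler manifold with holomorphic sectional curvature $\HSC\geq 2$. We give a short proof of the Wang--Yang lower bound for the first eigenvalue of the Laplacian, in the optimal form
$$\lambda_1\geq 4$$
due to Fan, Wang and Yang. The proof applies one Bochner--Kodaira type inequality to the solution of a Poisson equation with bounded right-hand side, and it needs no regularity theory for quasilinear equations.
\end{abstract}

\maketitle

\section{Introduction}

Positive curvature forces a gap at the bottom of the spectrum of the Laplacian. The model for all results of this kind is the theorem of Lichnerowicz (\cite{Lic58}) and Obata (\cite{Oba62}). Manifolds in this paper are connected and have no boundary, and $\lambda_1$ is the first positive eigenvalue of $\Delta_d=dd^*+d^*d$ on functions.

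\begin{thm}[Lichnerowicz--Obata]
A complete Riemannian manifold $(M,g)$ of real dimension $n\geq2$ with $\mathrm{Ric}(g)\geq(n-1)g$ has $\lambda_1\geq n$, and equality holds only for the unit sphere.
\end{thm}

\noindent For K\"ahler metrics the constant improves (\cite{Fut88}). The equality case is studied in \cite{CWZ25}.

\begin{thm}[Futaki]
A complete K\"ahler manifold $(M,\omega_g)$ of complex dimension $n$ with $\mathrm{Ric}(g)\geq(n+1)g$ has $\lambda_1\geq2(n+1)$.
\end{thm}

Positive holomorphic sectional curvature does not imply positive Ricci curvature (\cite{Hit75}), but it has many of the same consequences. We write $\HSC\geq2$ if $R(X,\bar X,X,\bar X)\geq2|X|^4$ for all $X\in T^{1,0}M$, normalized so that $(\CP^n,\omega_{\FS})$ has $\HSC\equiv2$ and $\lambda_1=2(n+1)$. A complete K\"ahler manifold with $\HSC\geq 2$ is compact (\cite{Tsu57}), it is projective and rationally connected (\cite{Yan18}), and its volume is at most that of $(\CP^n,\omega_{\FS})$ (\cite{DS26}). Li and Wang (\cite{LW21}) estimated $\lambda_1$ using also the diameter and the orthogonal Ricci curvature. Wang and Yang (\cite{WY25}) showed that holomorphic sectional curvature alone suffices.

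\begin{thm}[Wang--Yang]\label{WY}
A complete K\"ahler manifold $(M,\omega_g)$ of complex dimension $n$ with $\HSC\geq2$ has
\begin{equation}\label{WYbound}
\lambda_1\geq\frac{320(n-1)+576}{81(n-1)+144}=4-\frac{4(n-1)}{81(n-1)+144}.
\end{equation}
\end{thm}

\noindent Their proof combines an integral identity for an eigenfunction, whose weight is singular on the critical set, with a dimension-dependent matrix inequality. J.~Yang (\cite{Yan26}) extended it to Gauduchon surfaces. Fan, Wang and Yang (\cite{FWY26}) then proved the conjectured bound $\lambda_1\geq4$ and showed that equality characterizes $\CP^1$. They replace the eigenfunction $f$ by a solution of the quasilinear equation
\begin{equation}\label{quasilinear}
\Div\big((|\nabla u|^2+2\eps)\nabla u\big)=4f,
\end{equation}
whose smoothness rests on the $C^{1,\alpha}$ theory for equations of $p$-Laplace type.\\

The purpose of this paper is to give a simpler proof of Theorem \ref{WY}. It yields the optimal constant of \cite{FWY26} at no extra cost. We do not discuss the equality case.

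\begin{thm}\label{main}
Let $(M,\omega_g)$ be a complete K\"ahler manifold with $\HSC\geq2$. Then every $f\in C^\infty(M,\R)$ with $\int_Mf=0$ satisfies
\begin{equation}\label{poincare}
\int_M|\nabla f|^2\geq4\int_Mf^2.
\end{equation}
In particular $\lambda_1\geq4$, and \eqref{WYbound} holds in every dimension.
\end{thm}

\noindent All the geometry is contained in the following Bochner--Kodaira type inequality, which holds without any curvature assumption. Integrals are taken against $\omega_g^n/n!$. On functions we write $\Box=g^{i\bar j}\p_i\p_{\bar j}=-\frac12\Delta_d$ and $|\p f|^2=g^{i\bar j}f_if_{\bar j}=\frac12|\nabla f|^2$.

\begin{thm}\label{BK}
Let $(M,\omega_g)$ be a compact K\"ahler manifold, $v\in C^\infty(M,\R)$ and $\eps>0$. Put
$$V=g^{i\bar j}v_{\bar j}\frac{\p}{\p z^i},\qquad s=|V|^2+\eps,\qquad \phi=\frac54\,s^{1/3}\,\Box v.$$
Then
\begin{equation}\label{key}
\int_M\phi^2+\int_Ms^{-1/3}R(V,\bar V,V,\bar V)\leq-2\int_Ms^{1/3}\Re(V\phi).
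\end{equation}
\end{thm}

\noindent If $\HSC\geq2$, then \eqref{key} is a Poincar\'e inequality for $\phi$, up to an error that tends to zero with $\eps$. It remains to see that every function is such a $\phi$ up to an additive constant. This means solving $\Box v=\frac45(f-c)s^{-1/3}$. The right-hand side is bounded independently of $v$, so the linear theory of $\Box$ and Schauder's fixed point theorem solve it at once.

Two ideas are taken from earlier work. Integrating $R(V,\bar V,V,\bar V)$ by parts against a weight depending on $|V|$ is due to \cite{WY25}. Applying such a formula to an auxiliary function, with a regularized power weight, is due to \cite{FWY26}, and Lemma \ref{divergence} below is the complex form of the two divergence formulas used there. The new point is that, for the exponent $1/3$, the square terms in the formula are large enough to let us replace the quasilinear expression $\Div(s^{1/3}V)$ by $\phi$, with no loss in the constant. Equation \eqref{quasilinear} is then unnecessary, and so are the analysis on the critical set and the dimension-dependent estimates of \cite{WY25}.

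The following example from \cite{WY25} shows that the constant in \eqref{poincare} cannot be improved in any dimension.

\begin{example}
For $n\geq2$ and $0<a<1$, the product $(\CP^1,a\omega_{\FS})\times(\CP^{n-1},(1-a)\omega_{\FS})$ has $\HSC\geq2$ by the Cauchy--Schwarz inequality. The first factor gives $\lambda_1\leq4/a$, which tends to $4$ as $a\to1$.
\end{example}

\section{Proof of the main theorem}

Let $(M,\omega_g)$ be a compact K\"ahler manifold. We use two textbook facts.
\begin{enumerate}
\item If $\rho\in C^0(M)$ has mean zero, then $\Box w=\rho$ has a unique weak solution $w=G\rho$ of mean zero, and $\|G\rho\|_{C^{1,1/2}}\leq C\|\rho\|_{C^0}$. If moreover $\rho\in C^{k,1/2}$ with $k\geq0$, then $G\rho\in C^{k+2,1/2}$ (see \cite[Chapters 6--9]{GT01}).
\item A continuous self-map of a Banach space with precompact image has a fixed point (\cite[Corollary 11.2]{GT01}).
\end{enumerate}

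\begin{lemma}\label{existence}
For every $f\in C^\infty(M,\R)$ and $\eps>0$, there are $v\in C^\infty(M,\R)$ and $c\in\R$ such that
\begin{equation}\label{semilinear}
\frac54\big(|\p v|^2+\eps\big)^{1/3}\,\Box v=f-c.
\end{equation}
\end{lemma}

\begin{proof}
For $v\in C^1(M,\R)$, set
$$\rho_v=\big(|\p v|^2+\eps\big)^{-1/3},\qquad c_v=\frac{\int_Mf\rho_v}{\int_M\rho_v},\qquad Tv=\frac45\,G\big((f-c_v)\rho_v\big).$$
The function $(f-c_v)\rho_v$ has mean zero, depends continuously on $v$, and is bounded by $2\eps^{-1/3}\max|f|$. By (1), the map $T:C^1\to C^1$ is continuous and its image is bounded in $C^{1,1/2}$, hence precompact in $C^1$. By (2), it has a fixed point $v\in C^{1,1/2}$, which solves \eqref{semilinear} with $c=c_v$. If $v\in C^{k+1,1/2}$, then $\rho_v\in C^{k,1/2}$, and so $v=Tv\in C^{k+2,1/2}$. Thus $v$ is smooth.
\end{proof}

\noindent We now deduce the main theorem from Theorem \ref{BK}, which is proved in the next section.

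\begin{proof}[Proof of Theorem \ref{main}]
By \cite{Tsu57}, $M$ is compact. Let $\int_Mf=0$ and $\eps>0$, and apply Theorem \ref{BK} to the function $v$ of Lemma \ref{existence}. Then $\phi=f-c$, so $\int_M\phi^2\geq\int_Mf^2$ and $|V\phi|\leq|V||\p f|$. Put $y=s^{-1/6}|V|^2$. The curvature assumption and the bound $s\geq\eps$ give
$$s^{-1/3}R(V,\bar V,V,\bar V)\geq2y^2,\qquad s^{1/3}|V|\leq s^{5/6}=y+\eps s^{-1/6}\leq y+\eps^{5/6}.$$
Hence \eqref{key} yields
$$\int_Mf^2\leq\int_M\Big(2\big(y+\eps^{5/6}\big)|\p f|-2y^2\Big)\leq\frac12\int_M|\p f|^2+2\eps^{5/6}\int_M|\p f|.$$
The function $v$ no longer appears. Letting $\eps\to0$ and using $|\nabla f|^2=2|\p f|^2$, we obtain \eqref{poincare}. Taking $f$ to be a first eigenfunction gives $\lambda_1\geq4$.
\end{proof}

\section{A Bochner--Kodaira inequality for holomorphic sectional curvature}

Let $v$ and $V$ be as in Theorem \ref{BK}. For $(1,0)$ vector fields, let $\la X,Y\ra$ be the Hermitian product, linear in $X$, and write
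$$X\cdot Y=\Re\la X,Y\ra,\qquad \Div X=\Re(\nabla_iX^i).$$
Then $\int_M\Div X=0$. The complex Hessian of $v$ is the Hermitian endomorphism $H:X\mapsto\nabla_XV$ of $T^{1,0}M$, and $t:=\Box v=\tr H=\Div V$. Set
$$A=\nabla_{\bar V}V,\qquad B=\nabla_VV=HV,\qquad P=\la A,V\ra,\qquad Q=\la B,V\ra,$$
and $\cR=R(V,\bar V,V,\bar V)$. Note that $Q$ is real. In a unitary frame, with subscripts denoting covariant derivatives and repeated indices summed,
$$V^j=v_{\bar j},\qquad A^j=v_{\bar j\bar k}v_k,\qquad B^j=v_{i\bar j}v_{\bar i}.$$
It follows that $X(|V|^2)=\la X,A+B\ra$. Therefore, for $q\in\R$,
\begin{equation}\label{product}
\Div(s^qX)=s^q\Div X+qs^{q-1}X\cdot(A+B).
\end{equation}

\begin{lemma}\label{divergence}
The vector fields $X_1=(P-Q)V$ and $X_2=B-tV$ satisfy
\begin{align}
\Div X_1&=\cR+2|A|^2-A\cdot B-|B|^2+t\,(A-B)\cdot V,\label{div1}\\
\Div X_2&=|H|^2-t^2.\label{div2}
\end{align}
\end{lemma}

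\begin{proof}
Differentiating $P=v_{\bar j\bar k}v_jv_k$ and $Q=v_{\bar ji}v_{\bar i}v_j$ gives
$$VP=v_{\bar j\bar ki}\,v_{\bar i}v_jv_k+2|A|^2,\qquad \bar VQ=v_{\bar ji\bar k}\,v_{\bar i}v_jv_k+\la A,B\ra+|B|^2.$$
By the Ricci identity $v_{\bar j\bar ki}-v_{\bar ji\bar k}=R_{l\bar ji\bar k}v_{\bar l}$, the third-order terms differ by $\cR$. Since $Q$ is real, $\Div X_1=\Re(VP-\bar VQ)+t\Re(P-Q)$, and \eqref{div1} follows.

The K\"ahler condition gives $v_{i\bar jj}=t_i$, so $\nabla_jB^j=Vt+|H|^2$. Subtracting $\nabla_j(tV^j)=Vt+t^2$ proves \eqref{div2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{BK}]
We show that the smooth function
$$E=\Div\Big(s^{-1/3}X_1+\frac12s^{2/3}X_2\Big)+2\phi\Div\big(s^{1/3}V\big)-\phi^2$$
satisfies $E\geq s^{-1/3}\cR$ at every point. This suffices, because integration by parts gives
$$\int_ME=-2\int_Ms^{1/3}\Re(V\phi)-\int_M\phi^2.$$

We have $X_1\cdot(A+B)=\Re\big((P-Q)(\bar P+Q)\big)=|P|^2-Q^2$. So \eqref{product} gives
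\begin{align*}
s^{1/3}\Div\big(s^{-1/3}X_1\big)&=\Div X_1-\frac{|P|^2-Q^2}{3s},\\
s^{1/3}\Div\Big(\frac12s^{2/3}X_2\Big)&=\frac s2\Div X_2+\frac13(B-tV)\cdot(A+B),\\
s^{1/3}\Big(2\phi\Div\big(s^{1/3}V\big)-\phi^2\Big)&=\frac{15}{16}st^2+\frac56\,t\,V\cdot(A+B).
\end{align*}
Adding these and using Lemma \ref{divergence}, we find
\begin{equation}\label{sum}
\begin{aligned}
s^{1/3}E-\cR={}&\Big(2|A|^2-\frac{|P|^2}{3s}\Big)+\Big(\frac s2|H|^2+\frac{Q^2}{3s}-\frac23|B|^2\Big)\\
&-\frac23A\cdot B+\frac32\,t\,A\cdot V-\frac12\,t\,B\cdot V+\frac7{16}st^2.
\end{aligned}
\end{equation}
Since $s\geq|V|^2$, we have $|P|^2\leq s|A|^2$ and $Q^2\leq s|B|^2$, and the Hermitian endomorphism $\Pi=I-s^{-1}\la\,\cdot\,,V\ra V$ is nonnegative. The last fact gives
$$0\leq\big|\Pi^{1/2}H\Pi^{1/2}\big|^2=\tr(H\Pi H\Pi)=|H|^2-\frac{2|B|^2}{s}+\frac{Q^2}{s^2}.$$
Thus the first bracket in \eqref{sum} is at least $\frac53|A|^2$, and the second is at least $\frac13|B|^2-\frac{Q^2}{6s}\geq\frac16|B|^2$. Therefore
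\begin{align*}
s^{1/3}E-\cR&\geq\frac53|A|^2+\frac16|B|^2-\frac23A\cdot B+\frac32\,t\,A\cdot V-\frac12\,t\,B\cdot V+\frac7{16}t^2|V|^2\\
&=\Big|A+\frac t4V\Big|^2+\frac16\Big|B-2A-\frac{3t}2V\Big|^2\geq0.\qedhere
\end{align*}
\end{proof}

\noindent The proof of Theorem \ref{main} is now complete. We end with two remarks that it does not use.

\begin{remark}
The factor $5/4$ is dictated by $\CP^1$. Take $n=1$ and $\eps=0$, and suppose that $s^{1/3}V$ is holomorphic. Away from the zeros of $V$ we then have $B=tV$ and $A=-tV/4$. Both squares above vanish, and $\Div(s^{1/3}V)=\frac54s^{1/3}t=\phi$.
\end{remark}

\begin{remark}
If only the constant \eqref{WYbound} is wanted, even the fixed point argument can be dropped, because Lemma \ref{divergence} reduces the argument of \cite{WY25} to a few lines. Let $m=n-1$, put $s=|V|^2$, and work on $U=\{s>0\}$. In a unitary frame with $e_1=V/|V|$, write $A=|V|(a,\alpha)$ and $B=|V|(b,\beta)$ with $\alpha,\beta\in\C^m$, and put $d=t-b$. Suppose $m\geq1$. Then $|H|^2\geq b^2+2|\beta|^2+d^2/m$, and so
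\begin{align*}
\Div(s^{-1}X_1)&=\frac{\cR}{s}+\big(|a|^2+d\Re a\big)+\big(2|\alpha|^2-\alpha\cdot\beta\big)-|\beta|^2-tb\\
&\geq\frac{\cR}{s}-\frac{d^2}4-\frac98|\beta|^2-t^2+td,\\
\Div X_2&\geq2|\beta|^2+\frac{m+1}{m}d^2-2td.
\end{align*}
Hence $Z=s^{-1}X_1+\frac9{16}X_2$ satisfies
$$\Div Z\geq\frac{\cR}{s}-t^2-\frac{td}8+\frac{5m+9}{16m}d^2\geq\frac{\cR}{s}-\frac{81m+144}{80m+144}\,t^2.$$
The resulting bound also holds for $m=0$, where $d$, $\alpha$, $\beta$ and $X_2$ vanish. For $\delta>0$, the field $\frac{s}{s+\delta}Z$ extends smoothly to $M$, with zero divergence off $U$. Its divergence is bounded uniformly in $\delta$ and tends to $\Div Z$ on $U$ as $\delta\to0$. So $\int_U\Div Z=0$. If $\HSC\geq2$ and $v$ is a first eigenfunction, then $\cR/s\geq2s$ and $\int_Mt^2=\frac{\lambda_1}2\int_Ms$, and \eqref{WYbound} follows.
\end{remark}

\end{document}
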